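\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[centering,vscale=0.8,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\rr}{\mathbb R}
\newcommand{\sS}{\mathscr S}
\newcommand{\cI}{\mathfrak I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inte}{int}

\title{Whitney stratifications are conically smooth:\\ a proof by dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Nocera and Volpe, every abstract stratified set of finite dimension has a conically smooth atlas in the sense of Ayala, Francis and Tanaka. We give a short proof that starts from the definitions. We put a germ of dilation around each stratum and use the charts that commute with these dilations. Any two such charts are automatically compatible. The dilations are built from the top strata downwards, by integrating one vector field for each stratum. The resulting structure is unique up to isomorphism.
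\end{abstract}

\tableofcontents

\section{Introduction}

The classical way of doing differential topology on a singular space is due to Thom and Mather. It equips the strata with compatible tubular neighbourhoods, and leads to the \emph{abstract stratified sets} of \cite{Mather}. Locally closed Whitney stratified sets are the main examples. Ayala, Francis and Tanaka \cite{AFT} ask instead for a \emph{conically smooth atlas}: a covering by charts $\rr^i\times C(Z)$ whose transition maps are differentiable along the cone points. They conjectured that Whitney stratified spaces have such atlases \cite[Conjecture 1.5.3]{AFT}. The answer is the following theorem of Nocera and Volpe \cite{NV}, of which we give a simpler proof.

\begin{thm}\label{intro}
Every abstract stratified set of finite dimension has a conically smooth atlas.
\end{thm}

We also obtain the more precise form in which the atlas consists of Thom--Mather charts (Theorem \ref{main}), and we show in what sense the structure is canonical (Proposition \ref{unique}).

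The argument in \cite{NV} takes its charts from Thom's first isotopy lemma, transfers the control data to the links, and compares two charts in three separate cases. These charts depend on trivializations that are left unspecified there, and not every choice gives an atlas (Example \ref{twist}). So a proof also has to choose the trivializations coherently.

Our strategy is to record, around each stratum, only a germ of an action of the monoid $([0,1],\cdot)$, and to use the charts that respect these germs. Transition maps are then homogeneous in the cone variable. A homogeneous map is its own derivative in that variable, so the charts form an atlas, whatever their relative position (Proposition \ref{atlas}). We construct the actions by descending induction on the dimension of the strata. When we reach a stratum $X$, its punctured tube lies in the higher strata and \emph{already has charts}. In those charts, a few lines suffice to lift a vector field and to integrate it. This trivializes the tube and gives both the action and the charts along $X$. We do not quote Thom's isotopy lemma, we put no control data on links, and the actions around different strata need no adjustment to make them compatible.

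Several of the ideas are classical. Compatible radial structures on tubes are Goresky's \emph{families of lines} \cite{Goresky}; see also Verona \cite{Verona} and, for commuting scalar multiplications on embedded spaces, Zimhony \cite{Zimhony}. Trivializing a proper submersion by the flow of a lifted vector field is Ehresmann's method, adapted to stratified sets in \cite[Sections 9--10]{Mather}. A conically smooth Ehresmann theorem appears in \cite{Freire}. Albin, Banagl and Piazza \cite{ABP} compare Thom--Mather spaces with a different notion of atlas, using resolutions to manifolds with corners. None of these results is used in the proof of Theorem \ref{intro}.

\section{Background on stratified spaces}

All spaces are Hausdorff, locally compact and second countable. We fix a diffeomorphism $\beta:[0,\infty)\to[0,1)$ with $\beta(t)=t$ near $0$.

\subsection{Abstract stratified sets (Thom, Mather)}

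\begin{defin}[{\cite[Section 8]{Mather}}]
An \textbf{abstract stratified set} $(M,\sS,\cI)$ is a space $M$ with the following data. First, $\sS$ is a locally finite partition of $M$ into locally closed smooth manifolds, the strata, and the closure of each stratum is a union of strata. Second, the control data $\cI$ assign to each stratum $X$ an open neighbourhood $T_X$ and a continuous map
\[q_X=(\pi_X,\rho_X):T_X\to X\times[0,\infty),\]
where $\pi_X$ is a retraction and $\rho_X^{-1}(0)=X$. For all strata $Y\neq X$ one requires:
\begin{enumerate}
\item[(A1)] $q_X:T_X\cap Y\to X\times\rr_{>0}$ is a smooth submersion;
\item[(A2)] $q_X\pi_Y=q_X$ on $T_X\cap T_Y\cap\pi_Y^{-1}(T_X)$.
\end{enumerate}
Two systems of control data are \textbf{equivalent} if their maps $q_X$ agree near $X$ for every $X$.
\end{defin}

By (A1), $T_X\setminus X$ meets only strata of dimension greater than $\dim X$. We order $\sS$ by $X\leq Y$ if $X\subset\overline Y$. If $M$ has finite covering dimension, then the dimensions of the strata are bounded, and so are the lengths of chains in $\sS$.

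Every locally closed Whitney stratified subset of a smooth manifold admits control data \cite[Proposition 7.1 and Section 8]{Mather}, so Theorem \ref{intro} applies to it. The definition in \cite{NV} includes a properness axiom. We need not assume it, because of the following standard normalization.

\begin{lem}\label{proper}
Any control data are equivalent to control data with \textbf{proper tubes}, meaning that every $q_X:T_X\to X\times[0,\infty)$ is proper.
\end{lem}

\begin{proof}
Cover $X$ by compact sets $A_\alpha$ having a locally finite family of open neighbourhoods $V_\alpha\subset X$. Let $K_\alpha$ be a compact neighbourhood of $A_\alpha$ in $\pi_X^{-1}(V_\alpha)$. Then $K=\bigcup K_\alpha$ is a closed neighbourhood of $X$ in $T_X$ on which $q_X$ is proper. Thus $q_X(K\setminus\inte K)$ is closed and misses $X\times\{0\}$. It therefore misses $W=\{(x,t):t<\eps(x)\}$ for some smooth $\eps>0$. The set $K\cap q_X^{-1}(W)$ is then open and proper over $W$. Take it as the new tube, and compose $q_X$ with the diffeomorphism $(x,t)\mapsto(x,\eps(x)\beta^{-1}(t/\eps(x)))$ from $W$ to $X\times[0,\infty)$. This preserves (A1), (A2) and the germ of $q_X$ along $X$.
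\end{proof}

\subsection{Conically smooth atlases (Ayala--Francis--Tanaka)}

Our spaces are stratified over a fixed poset $P$ whose chains have bounded length; in the application, $P=\sS$. This means that they come with a continuous map to $P$, where the open sets of $P$ are the upward closed ones. We call the image of a point its \emph{label}. The \textbf{height} of a space is the largest size of a chain of labels occurring in it.

For $Z$ compact, the cone $C(Z)$ is obtained from $[0,\infty)\times Z$ by collapsing $\{0\}\times Z$ to a vertex $*$, with $C(\varnothing)=\{*\}$. The label of the vertex is smaller than all labels of $Z$. For $c=[t,z]$ and $s\geq0$ we write $sc=[st,z]$. The \textbf{core} of $U=\rr^i\times C(Z)$ is $\rr^i\times\{*\}$. Its complement
\[U^\circ=\rr^i\times\rr_{>0}\times Z\]
has smaller height than $U$.

Let $f=(f',f''):\rr^i\times C(Z)\to\rr^j\times C(Z')$ be continuous and send core to core, and put $f_0(x)=f'(x,*)$. Consider, for $s>0$, the map
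\begin{equation}\label{quotient}
(s,v,x,c)\longmapsto\left(\frac{f'(x+sv,sc)-f_0(x)}{s},\ f_0(x),\ s^{-1}f''(x+sv,sc)\right).
\end{equation}
If it extends continuously to $s=0$, its value there is the derivative $Df:\rr^{2i}\times C(Z)\to\rr^{2j}\times C(Z')$. The map $f$ is \textbf{conically smooth along the core} if $Df$, $D(Df),\dots$ all exist \cite[Definition 3.1.4]{AFT}.

The next three notions are defined by a simultaneous induction \cite[Definitions 3.2.4 and 3.2.10]{AFT}.
\begin{itemize}
\item A \textbf{basic} is a space $U=\rr^i\times C(Z)$, where $Z$ is compact and has a maximal conically smooth atlas. The space $U^\circ$ carries the product atlas.
\item A \textbf{map of basics} is a stratified open embedding $f:U\to U'$ of one of two kinds:
\begin{enumerate}[(a)]
\item $f$ misses the core of $U'$ and belongs to the maximal atlas of $U'^\circ$;
\item $f$ sends core to core, $f$ is conically smooth along the core, $Df$ is injective, and $f:U^\circ\to U'^\circ$ pulls back the maximal atlas to the maximal atlas.
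\end{enumerate}
\item A \textbf{conically smooth atlas} on $E$ is a covering by stratified open embeddings of basics with the following property. If a point lies in the images of two members $\phi_1,\phi_2$, then it lies in the image of $\phi_1f_1=\phi_2f_2$ for some maps of basics $f_1,f_2$ with a common source.
\end{itemize}
A space covered by basics is $C^0$-stratified in the sense of \cite[Definition 2.1.15]{AFT}. Beyond the definitions, we use only that an atlas lies in a unique maximal atlas, which is therefore determined by any covering subfamily \cite[Section 3.2]{AFT}.

\begin{defin}
Let $M$ be an abstract stratified set with proper tubes. Let $X$ be a stratum, $\psi:\rr^k\to X$ a smooth open embedding, and $\eps:X\to\rr_{>0}$ a smooth function. A \textbf{Thom--Mather chart} of type $(X,\psi,\eps)$ is a stratified homeomorphism $\phi$ from $\rr^k\times C(Z)$ onto $\{e\in T_X:\pi_X(e)\in\im\psi,\ \rho_X(e)<\eps(\pi_X(e))\}$ such that
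\[q_X\phi(x,[t,z])=\big(\psi(x),\ \eps(\psi(x))\beta(t)\big).\]
\end{defin}

These are the charts of \cite[Section 3.1]{NV}, with the cone coordinate reparametrized by $\beta$. The statement that they form an atlas has to be understood for a suitable choice of them.

\begin{eg}\label{twist}
On $M=C(S^1)$ with $\rho[t,\theta]=t$, the maps $\phi_1[t,\theta]=[\beta(t),\theta]$ and $\phi_2[t,\theta]=[\beta(t),\theta+\log t]$ are Thom--Mather charts of the same type. Suppose that $\phi_1f_1=\phi_2f_2$ for maps of basics hitting the vertex. For $c\neq*$, the point $s^{-1}f_j(sc)$ tends to $Df_j(c)\neq*$ as $s\to0$. But the angles of $f_1(sc)$ and $f_2(sc)$ differ by $\log s$ plus a convergent term, which has no limit modulo $2\pi$. So no atlas contains both charts.
\end{eg}

\section{Abstract stratified sets are conically smooth}

From now on all strata are smooth manifolds. We first define conical scalings and show that they give atlases. We then prove an isotopy lemma for them, and use it to scale any abstract stratified set.

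\subsection{Conical scalings give atlases}

\begin{defin}
A \textbf{dilation} around a stratum $Y$ is the germ along $Y$ of a continuous action $(s,e)\mapsto s\cdot e$ of the multiplicative monoid $[0,1]$ on an open neighbourhood of $Y$, such that $Y$ is fixed pointwise and $0\cdot e\in Y$. A \textbf{scaling} of a stratified space is a choice of a dilation around every stratum.

Consider continuous maps that are smooth on each stratum. Such a map $f$ between scaled spaces is \textbf{homogeneous} if it preserves labels and $f(s\cdot e)=s\cdot f(e)$ near every stratum. Such a map $f$ from a scaled space to a manifold is \textbf{controlled} if $f(s\cdot e)=f(e)$ near every stratum; it is enough to check this for $s=0$.
\end{defin}

Here ``near $Y$'' means for all $e$ in some neighbourhood of $Y$ and all $s\in[0,1]$, using the dilation around $Y$. Since $[0,1]$ is compact, each point of $Y$ has arbitrarily small invariant neighbourhoods.

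Homogeneous maps compose. An \emph{isomorphism} is a homogeneous map with a homogeneous inverse, and a \emph{homogeneous embedding} is an isomorphism onto an open subset. Open subsets of a scaled space $E$ are scaled. So is $V\times E$ for a manifold $V$, by $s\cdot(x,e)=(x,s\cdot e)$. If $Z$ is compact and scaled, we scale $U=\rr^i\times C(Z)$ by $s\cdot(x,c)=(x,sc)$ around the core, and by the product scaling on $U^\circ$.

\begin{defin}
By induction on the height, a \textbf{chart} of a scaled space $E$ is a homogeneous embedding $\rr^i\times C(Z)\to E$, where $Z$ is compact and conically scaled. The chart is \emph{centred} at the points in the image of its core. The scaling of $E$ is \textbf{conical} if there is a chart centred at every point.
\end{defin}

A chart remains a chart after precomposition with
\begin{equation}\label{shrink}
(x,[t,z])\longmapsto\big(\psi(x),[\eps(x)\beta(t),z]\big),
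\end{equation}
for any smooth open embedding $\psi:\rr^i\to\rr^i$ and any smooth $\eps>0$. So a conically scaled space has arbitrarily small charts centred at each point. Its open subsets and its products with manifolds are therefore conically scaled. In a small enough chart, a given controlled map has the form $f(x,c)=f_0(x)$.

\begin{prop}\label{atlas}
The charts of a conically scaled space $E$ form a conically smooth atlas.
\end{prop}

\begin{proof}
We use induction on the height, the empty space being trivial. Let $U=\rr^i\times C(Z)$ be the source of a chart. By induction the charts of $Z$ form an atlas, so $U$ is a basic. Also by induction, the charts of $U^\circ$ form an atlas. It contains the products of charts of $Z$ with a diffeomorphism $\rr^{i+1}\cong\rr^i\times\rr_{>0}$, so it generates the same maximal atlas as the product atlas.

Given charts $\phi_1,\phi_2$ and a point in both images, choose a chart $\phi$ centred at that point with image in the intersection. The maps $f_j=\phi_j^{-1}\phi$ are homogeneous embeddings, and $\phi_1f_1=\phi_2f_2$. So it suffices to show that \emph{every homogeneous embedding $f:U\to U'$ between sources of charts is a map of basics}.

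If $f$ misses the core of $U'$, then it is a chart of $U'^\circ$, and (a) holds. Otherwise the two cores have the same label, so one is the preimage of the other. The restriction $U^\circ\to U'^\circ$ takes charts to charts, which gives the last condition in (b).

It remains to differentiate $f=(f',f'')$. Near the core, homogeneity gives $f'(x,c)=f_0(x)$ and $f''(x,sc)=sf''(x,c)$. Hence $G(x,c)=s^{-1}f''(x,sc)$ does not depend on $s$ once $s>0$ is small, locally uniformly in $(x,c)$. Thus, near the core,
\begin{equation}\label{form}
f(x,c)=(f_0(x),G(x,c)),
\end{equation}
where $f_0$ is smooth, $G$ is continuous, and $G(x,sc)=sG(x,c)$ for all $s\geq0$. For small $s$, the map \eqref{quotient} is then
\[\left(\frac{f_0(x+sv)-f_0(x)}{s},\ f_0(x),\ G(x+sv,c)\right).\]
This extends continuously to $s=0$, with
\[Df(v,x,c)=\big(df_0(x)v,\ f_0(x),\ G(x,c)\big).\]
The map $Df$ again has the form \eqref{form}, so all iterated derivatives exist. Finally, $f_0$ is a smooth open embedding, and each $G(x,-)$ is injective because $f$ is. So $Df$ is injective.
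\end{proof}

\subsection{Proper controlled submersions are trivial}

In this subsection $E$ is conically scaled. A controlled map is called a \emph{submersion} if it is one on every stratum.

\begin{lem}\label{fibre}
Every fibre $F$ of a controlled submersion $f:E\to B$ is conically scaled.
\end{lem}

\begin{proof}
The strata of $F$ are submanifolds of those of $E$, and the dilations restrict to $F$. Take a chart centred at a point of $F$ in which $f(x,c)=f_0(x)$. By the implicit function theorem and \eqref{shrink}, we may assume that $F$ meets the core in a linear subspace $\rr^j\subset\rr^i$. The restriction to $\rr^j\times C(Z)$ is a chart of $F$.
\end{proof}

A \emph{vector field} $v$ on $E$ is a smooth vector field on each stratum, and its \emph{trajectories} are its integral curves in the strata. We call $v$ \textbf{invariant} if, near every stratum, the differential of $e\mapsto s\cdot e$ takes $v(e)$ to $v(s\cdot e)$ for all $s\in[0,1]$. This makes sense because, as the charts show, these maps are smooth on each stratum. Invariance is preserved by locally finite sums and by multiplication with controlled functions.

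\begin{lem}\label{flow}
Let $v$ be an invariant vector field on $E$. Every compact subset of $E$ has an open neighbourhood $O$ on which the flow of $v$ exists for some time $\eta>0$ and is a homogeneous map $\Phi:(-\eta,\eta)\times O\to E$.
\end{lem}

\begin{proof}
We use induction on the height. Trajectories are unique, so it suffices to work near the point $(0,*)$ of a chart $\rr^i\times C(Z)$. If $Z=\varnothing$, this is the usual theorem on flows. Otherwise, rescale the cone coordinate so that $v$ is invariant under the dilation of the core on $V\times\{t<2\}$, for some open neighbourhood $V$ of $0$.

The space $V\times(0,2)\times Z$ has smaller height. Apply the inductive hypothesis to its compact subset $\{0\}\times\{1\}\times Z$. We obtain a neighbourhood $V'$ of $0$ and a homogeneous map
\[\Psi:(-\eta,\eta)\times V'\times Z\to V\times(0,2)\times Z\]
such that $\tau\mapsto\Psi_\tau(x,z)$ is the trajectory starting at $(x,[1,z])$. By invariance,
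\[\Phi_\tau(x,[t,z])=t\cdot\Psi_\tau(x,z),\qquad 0\leq t<1,\]
is the trajectory starting at $(x,[t,z])$, where the dot is the dilation of the core. This includes $t=0$, where the right side is independent of $z$ by uniqueness of trajectories.

Since $Z$ is compact, the formula defines a continuous map on $(-\eta,\eta)\times V'\times\{t<1\}$. It is smooth on the core and commutes with the dilation around it. Off the core it is homogeneous, being the composite of $\id_{(0,1)}\times\Psi$ with the homogeneous map $(t,x,t',z)\mapsto(x,tt',z)$.
\end{proof}

\begin{prop}[Isotopy lemma]\label{isotopy}
Let $f=(g,h):E\to B\times\rr$ be proper and controlled, and let $w$ be the unit vector field along $\rr$. Assume that $w$ lifts smoothly to each stratum, as it does when $f$ is a submersion. Then $w$ has an invariant lift to $E$. The flow of any such lift is complete and gives an isomorphism
\[\Phi:\rr\times h^{-1}(0)\to E,\qquad f(\Phi_\tau(e))=(g(e),\tau).\]
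In particular, a proper controlled submersion $E\to\rr^k$ is isomorphic over $\rr^k$ to the projection $\rr^k\times Z\to\rr^k$, where $Z$ is a compact conically scaled space.
\end{prop}

\begin{proof}
Take a chart in which $f(x,c)=f_0(x)$. If $a(x)$ lifts $w$ on the core, then $(a(x),0)$ is an invariant lift on the whole chart. In any chart, a product of bump functions $\chi(x)\kappa(t)$, with $\kappa$ constant near $0$, extends by zero to a controlled function on $E$. Hence every open cover of $E$ has a subordinate controlled partition of unity. Patching the local lifts gives an invariant lift.

Now take any invariant lift. Let $K\subset B\times\rr$ be compact and let $R>0$. Trajectories starting in $f^{-1}(K)$ stay, for $|\tau|<R$, in the compact set $f^{-1}(K+[-R,R]w)$. By Lemma \ref{flow}, for large $N$ the formula $\Phi_\tau=(\Phi_{\tau/N})^N$ defines the flow on $(-R,R)\times f^{-1}(\inte K)$, as a composite of homogeneous maps. So the flow is a homogeneous map $\rr\times E\to E$. Its restriction to $\rr\times h^{-1}(0)$ has the inverse
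\[e\longmapsto\big(h(e),\Phi_{-h(e)}(e)\big),\]
which is homogeneous because $h$ is controlled.

The last assertion follows by induction on $k$. Indeed, $h^{-1}(0)$ is conically scaled by Lemma \ref{fibre}, and if $f$ is a submersion, then $g$ restricts to a proper controlled submersion on it.
\end{proof}

\subsection{Abstract stratified sets are conically scaled}

A scaling of an abstract stratified set is \textbf{adapted} if, near every stratum $X$,
\[0\cdot e=\pi_X(e)\qquad\text{and}\qquad\rho_X(s\cdot e)=s\rho_X(e).\]
This condition depends only on the equivalence class of the control data.

\begin{thm}[Main Theorem]\label{main}
Let $(M,\sS,\cI)$ be an abstract stratified set of finite covering dimension. Then $M$ has an adapted conical scaling, and the charts of this scaling form a conically smooth atlas. If the tubes are proper, the scaling can be chosen so that this atlas contains a Thom--Mather chart of every type. These Thom--Mather charts then form a conically smooth atlas themselves.
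\end{thm}

\begin{proof}
By Lemma \ref{proper} we may assume that the tubes are proper. Let $M_k$ be the union of the strata of dimension at least $k$. It is open, and it is empty for large $k$. Suppose that $M_{k+1}$ has an adapted conical scaling, and let $X$ be a stratum of dimension $k$. We must construct a dilation around $X$ and charts centred at its points.

The punctured tube $T_X\setminus X$ is open in $M_{k+1}$, so it is conically scaled. The map
\begin{equation}\label{tube}
(\pi_X,\log\rho_X):T_X\setminus X\to X\times\rr
\end{equation}
is proper. It is a submersion by (A1). It is controlled by (A2), since $0\cdot e=\pi_Y(e)$ near each higher stratum $Y$. Let $\Phi$ be a flow given by Proposition \ref{isotopy}, and let $L=\rho_X^{-1}(1)$. Define an action of $[0,1]$ on $T_X$ that fixes $X$ by
\[s\cdot e=\Phi_{\log s}(e)\quad(s>0,\ e\notin X),\qquad 0\cdot e=\pi_X(e).\]
It satisfies $\rho_X(s\cdot e)=s\rho_X(e)$.

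Let $\psi:\rr^k\to X$ be a smooth open embedding. The space $L$ is conically scaled by Lemma \ref{fibre}, and $\pi_X:L\to X$ is a proper controlled submersion. So Proposition \ref{isotopy} gives a compact conically scaled space $Z$ and an isomorphism $\ell:\rr^k\times Z\to L\cap\pi_X^{-1}(\im\psi)$ covering $\psi$. Define
\[\phi:\rr^k\times C(Z)\to\pi_X^{-1}(\im\psi),\qquad\phi(x,[t,z])=\Phi_{\log t}(\ell(x,z)),\qquad\phi(x,*)=\psi(x).\]
This is a bijection, it is an isomorphism off the core, and $q_X\phi(x,[t,z])=(\psi(x),t)$.

The source and the target of $\phi$ are both proper over $\rr^k\times[0,\infty)$, with one-point fibres over $t=0$. On both sides, therefore, the preimages of neighbourhoods of $(x,0)$ form a neighbourhood basis of the point above it. Hence $\phi$ is a homeomorphism. In particular, every stratum meeting $Z$ has $X$ in its closure, so the labels of $Z$ are greater than $X$.

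By construction, $\phi$ takes the standard dilation of the core to our action. So the action is continuous, and $\phi$ is a chart. Doing this for every stratum of dimension $k$ gives an adapted conical scaling of $M_k$. By descending induction we obtain one on $M_0=M$, and its charts form an atlas by Proposition \ref{atlas}.

Finally, $(x,[t,z])\mapsto\phi(x,[\eps(\psi(x))\beta(t),z])$ is a chart by \eqref{shrink}, and it is a Thom--Mather chart of type $(X,\psi,\eps)$. These charts cover $M$, so they form an atlas too.
\end{proof}

This proves Theorem \ref{intro}. Equivalent control data have the same adapted scalings, and so give the same atlases. Different scalings may give different maximal atlases, as the twist in Example \ref{twist} shows. We end by proving that they give isomorphic structures.

\begin{prop}\label{unique}
Any two adapted conical scalings of $M$ are isomorphic. In particular, up to isomorphism, the conically smooth space of Theorem \ref{main} depends only on the equivalence class of the control data.
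\end{prop}

\begin{proof}
Call the scalings $\delta_-$ and $\delta_+$, and assume that the tubes are proper. Give $\rr\times M$ the control data $(\rr\times T_X,\id\times\pi_X,\rho_X)$, and write $u$ for the first coordinate. We claim that it has an adapted conical scaling that agrees with the product scaling of $\delta_\pm$ on $\{\pm u>a\}$, for some $a>0$.

We repeat the induction above, assuming the claim on $\rr\times M_{k+1}$. Let $X$ have dimension $k$. On $N\setminus X$, for a small open neighbourhood $N$ of $X$, the dilation $\delta_\pm$ has a generator $\xi_\pm=\frac{d}{ds}\big|_{s=1}\,s\cdot e$. In the charts of $\delta_\pm$ it is $t\partial_t$, so it is invariant for $\delta_\pm$. By adaptedness it lifts $w$ along \eqref{tube}. Thus $\xi_-$ and $\xi_+$ define an invariant lift on $\{|u|>a\}\times(N\setminus X)$.

Let $N'\subset N$ be a neighbourhood of $X$ that is closed in $T_X$. In the patching argument of Proposition \ref{isotopy}, use this lift together with local lifts on charts that miss the closed set $\{|u|\geq a+1\}\times(N'\setminus X)$. The resulting lift equals $\xi_\pm$ on that set. So the new dilation around $\rr\times X$ agrees with $\delta_\pm$ where $\pm u>a+1$. The induction has finitely many steps, which proves the claim.

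Now put $g=\sum_n n\lambda_n$, where $(\lambda_n)$ is a partition of unity on $M$ with compact supports, controlled for $\delta_-$. The function $g$ is proper, and $g\pi_Y=g$ near each stratum $Y$. Hence $(g,u):\rr\times M\to\rr\times\rr$ is proper and controlled, and $\partial_u$ lifts $w$ on each stratum. By Proposition \ref{isotopy}, all fibres of $u$ are isomorphic. They include $(M,\delta_-)$ and $(M,\delta_+)$. An isomorphism takes charts to charts, so it identifies the two atlases.
\end{proof}

\begin{thebibliography}{ABP25}

\bibitem[ABP25]{ABP} P. Albin, M. Banagl and P. Piazza, \emph{Smooth atlas stratified spaces, K-homology orientations and Gysin maps. Part 1}, arXiv:2505.14952.

\bibitem[AFT17]{AFT} D. Ayala, J. Francis and H. L. Tanaka, \emph{Local structures on stratified spaces}, Adv. Math. 307 (2017), 903--1028.

\bibitem[Fre26]{Freire} D. Freire de Andrade, \emph{An $(\infty,1)$-category of conically smooth stratified bordisms}, PhD thesis, Universidade de Lisboa, 2026, arXiv:2611.19459.

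\bibitem[Gor78]{Goresky} R. M. Goresky, \emph{Triangulation of stratified objects}, Proc. Amer. Math. Soc. 72 (1978), 193--200.

\bibitem[Mat12]{Mather} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012), 475--506.

\bibitem[NV21]{NV} G. Nocera and M. Volpe, \emph{Whitney stratifications are conically smooth}, arXiv:2105.09243.

\bibitem[Ver84]{Verona} A. Verona, \emph{Stratified mappings: structure and triangulability}, Lecture Notes in Mathematics 1102, Springer, 1984.

\bibitem[Zim23]{Zimhony} Y. Zimhony, \emph{Commutative control data for smoothly locally trivial stratified spaces}, arXiv:2310.19371.

\end{thebibliography}

\end{document}
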